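\documentclass[reqno]{amsart}

\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\jb}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A short way from $p_0(n)$ to $p_0(n+2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the theorems of D'Abbicco, Lucente and Reissig on the critical exponent of
\[ v_{tt}-\triangle v+\frac{2}{1+t}\,v_t=|v|^p. \]
Blow-up for $1<p\le\max\{p_0(n+2),1+2/n\}$, where $p_0$ is the Strauss exponent, is proved in all dimensions. The main estimate comes from d'Alembert's formula, the area of a spherical cap and Hardy's inequality, and it treats subcritical and critical powers together. No special functions, test functions or iteration are needed. Global existence above the critical exponent, for $n=2$ and for radial data when $n=3$, follows in each case from one contraction estimate.
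\end{abstract}

\maketitle

\section{Introduction}

We consider the Cauchy problem
\begin{equation}\label{eq:CP}
\begin{cases}
v_{tt}-\triangle v+\dfrac{2}{1+t}\,v_t=|v|^p, & t\ge0,\quad x\in\R^n,\\
v(0,x)=v_0(x),\quad v_t(0,x)=v_1(x), & x\in\R^n,
\end{cases}
\end{equation}
with $p>1$. Let $p_0(n)$ be the Strauss exponent, the positive root of
\[ (n-1)p^2-(n+1)p-2=0, \]
and let $p_\infty(n)=1+2/n$ be the Fujita exponent. D'Abbicco, Lucente and Reissig \cite{DLR} discovered that the threshold between blow-up and global existence of small solutions to \eqref{eq:CP} is, in low dimensions,
\[
p_2(n):=\max\{p_0(n+2),p_\infty(n)\}=\begin{cases}3&\text{if }n=1,\\ p_0(n+2)&\text{if }n\ge2.\end{cases}
\]
The purpose of this note is to prove their three theorems by simpler means.

\begin{theorem}\label{thm:blow}
Let $n\ge1$ and $1<p\le p_2(n)$. Let $v\in\mathcal C^2([0,T)\times\R^n)$ solve \eqref{eq:CP} with data $(v_0,v_1)\in\mathcal C^2_c(\R^n)\times\mathcal C^1_c(\R^n)$ such that
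\[ (v_0,v_1)\not\equiv(0,0),\qquad \int_{\R^n}(v_0+v_1)\,dx\ge0. \]
Then $T<\infty$.
\end{theorem}

In \cite{DLR} the stronger assumption $v_0,v_1\ge0$ is made.

\begin{theorem}\label{thm:two}
Let $n=2$, $p>2$ and $(\bar v_0,\bar v_1)\in\mathcal C^2_c(\R^2)\times\mathcal C^1_c(\R^2)$. For all sufficiently small $\varepsilon>0$, problem \eqref{eq:CP} with $(v_0,v_1)=\varepsilon(\bar v_0,\bar v_1)$ has a unique solution
\[ v\in\mathcal C([0,\infty),H^2)\cap\mathcal C^1([0,\infty),H^1)\cap\mathcal C^2([0,\infty),L^2). \]
\end{theorem}

\begin{theorem}\label{thm:three}
Let $n=3$, $p>p_0(5)$, and let $(\bar v_0,\bar v_1)\in\mathcal C^2_c(\R^3)\times\mathcal C^1_c(\R^3)$ be radial. For all sufficiently small $\varepsilon>0$, problem \eqref{eq:CP} with $(v_0,v_1)=\varepsilon(\bar v_0,\bar v_1)$ has a unique radial solution
\[ v\in\mathcal C([0,\infty)\times\R^3)\cap\mathcal C^2([0,\infty)\times(\R^3\setminus\{0\})). \]
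\end{theorem}

Write $\jb t=1+t$. As in \cite{DLR}, we pass to $u=\jb t\,v$, which solves
\begin{equation}\label{eq:u}
\begin{cases}
u_{tt}-\triangle u=h:=\jb t^{1-p}|u|^p,\\
u(0,\cdot)=u_0:=v_0,\quad u_t(0,\cdot)=u_1:=v_0+v_1.
\end{cases}
\end{equation}
Throughout, we fix $R\ge1$ such that the data vanish for $|x|\ge R$. The notation $A\lesssim B$ means $A\le CB$, where $C$ may depend on $n$, $p$, $R$ and other fixed parameters.

The main simplification is in Theorem~\ref{thm:blow}. We compare an upper and a lower bound for the single function $F(t)=\int u(t,x)\,dx$. The upper bound is a standard ODE estimate. For the lower bound, we observe that the integral of $u(t,\cdot)$ over a hyperplane at depth about $s$ inside the light cone is at least $F'(s)/2$. Averaging over directions gives a lower bound for the mass of $u(t,\cdot)$ in a shell of thickness about $s$, and Hardy's inequality adds up the contributions of all $s$. The result is a closed inequality for $F$ (Lemma~\ref{lem:lower}), valid for all $n\ge1$ and $p>1$. It supplies both the first lower bound and the logarithmic gain needed at the critical power.

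\section{An overview of earlier proofs}

\subsection{Blow-up}
The proof in \cite{DLR} adapts the method of Yordanov and Zhang \cite{YZ}, which is also the work closest to ours. A first lower bound comes from a second functional, built on $e^{-t}\int_{S^{n-1}}e^{x\cdot\omega}d\omega$ and its asymptotics. Together with Kato's lemma, this settles subcritical powers. The critical power needs a refined form of that lemma and separate arguments for $n=1$, $n=2$ and $n\ge3$. In the last case one passes to spherical means, writes the Radon transform as an Abel integral, and bounds that integral in $L^p$ (in \cite{YZ}, by the maximal function), using $p\le2$.

We take two ideas from \cite{YZ}: the estimate of hyperplane integrals by d'Alembert's formula, which is their (2.14), and the use of an $L^p$-bounded averaging operator to gain a logarithm. What we change is to integrate over a slab before averaging over directions, and to keep $F'$ itself in the estimate. The Abel integral is then replaced by the area of a cap, the maximal function by Hardy's inequality, and the second functional disappears.

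The other proofs of critical blow-up in high dimensions that we know rest on special solutions of the adjoint equation. Zhou \cite{Zhou}, Ikeda and Sobajima \cite{IS}, and Ikeda, Sobajima and Wakasa \cite{ISW} use self-similar solutions given by hypergeometric functions. The last paper also dispenses with pointwise positivity of the data. Wakasa and Yordanov \cite{WY} superpose exponential eigenfunctions and run an iteration with slicing. See \cite{TL} for scale-invariant damping and \cite{ITW} for a recent version of the test function method. These methods reach other equations, and most of them give lifespan estimates, which we do not pursue.

\subsection{Global existence}
In \cite{DLR}, Theorem~\ref{thm:two} is proved with Klainerman's vector fields. They can be avoided by using $L^1$ integrability at low frequencies, as D'Abbicco \cite{DA} does for energy solutions with damping $\mu v_t/t$, $\mu\ge2$. Section~\ref{sec:two} carries out this known idea in $H^2$, in the case where the multiplier is just $\sin(t|\xi|)/|\xi|$.

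Theorem~\ref{thm:three} is proved in \cite{DLR} by pointwise estimates for $u$ and $\partial_r(ru)$ in several zones of the $(t,r)$ plane. Kato and Sakuraba \cite{KS} removed radial symmetry, for smoother data, by John's method \cite{John}. Section~\ref{sec:three} uses the same type of weight and the same characteristic coordinates as \cite{John,KS}. We shorten the argument in two ways. The exponent in the weight is taken at most $1$, so that no splitting into zones is needed, and derivatives are recovered after the fixed point has been found.

\section{Proof of Theorem~\ref{thm:blow}}\label{sec:blow}

We have to prove the following statement.

\begin{prop}\label{prop:blow}
Let $(u_0,u_1)\not\equiv(0,0)$ be compactly supported, with $\int u_1\,dx\ge0$. If \eqref{eq:u} has a solution $u\in\mathcal C^2([0,\infty)\times\R^n)$, then $p>p_\infty(n)$ and $p>p_0(n+2)$.
\end{prop}

Let $u$ be such a solution. In this section the implicit constants may also depend on $u$. By finite speed of propagation, $u(t,x)=0$ for $|x|\ge t+R$. (Since $|h|\le C|u|$ on compact sets, the energy $e(t)=\int_{|x-x_0|\le t_0-t}(u_t^2+|\nabla u|^2+u^2)\,dx$ satisfies $e'\le Ce$.) Put
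\[ F(t):=\int_{\R^n}u(t,x)\,dx,\qquad\text{so that}\qquad F''(t)=\int_{\R^n}h(t,x)\,dx\ge0,\quad F'(0)\ge0. \]
We have $F'(t)>0$ for every $t>0$, since otherwise $u$ would vanish on $[0,t]\times\R^n$. By convexity and by H\"older's inequality on the ball $|x|\le t+R$,
\begin{equation}\label{eq:holder}
F(t)\gtrsim t,\qquad F''(t)\gtrsim t^{-(n+1)(p-1)}F(t)^p\qquad\text{for large }t.
\end{equation}
The two exponents to be compared are
\[ a:=(n+1)\Bigl(1-\frac p2\Bigr),\qquad b:=n-\frac{2}{p-1}. \]

\subsection{The upper bound}
This is the classical argument of Keller \cite{Keller} and Osserman \cite{Osserman}.

\begin{lemma}\label{lem:upper}
For large $t$ we have $F'(t)\lesssim t^b$.
\end{lemma}

\begin{proof}
By \eqref{eq:holder}, $F''\gtrsim kF^p$ on $[t,2t]$, where $k=t^{-(n+1)(p-1)}$. Multiplying by $F'$ and integrating, we get $F'(s)^2\gtrsim k\,(F(s)^{p+1}-F(t)^{p+1})$ for $s\in[t,2t]$. Therefore
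\[
t\sqrt k\lesssim\int_t^{2t}\frac{F'(s)\,ds}{\sqrt{F(s)^{p+1}-F(t)^{p+1}}}\le F(t)^{-\frac{p-1}2}\int_1^\infty\frac{dz}{\sqrt{z^{p+1}-1}}.
\]
The last integral is finite, so $F(t)\lesssim t^{b+1}$. By convexity, $tF'(t)\le F(2t)\lesssim t^{b+1}$.
\end{proof}

\subsection{The lower bound}
We recall Hardy's inequality \cite[Theorem 327]{HLP}: for $p>1$ and measurable $m\ge0$,
\begin{equation}\label{eq:hardy}
\int_0^\infty\Bigl(\frac1z\int_0^z m(\zeta)\,d\zeta\Bigr)^pdz\le\Bigl(\frac p{p-1}\Bigr)^p\int_0^\infty m(z)^p\,dz.
\end{equation}
It is Minkowski's inequality applied to $\int_0^1m(\theta z)\,d\theta$.

\begin{lemma}\label{lem:lower}
For $t\ge4R$ we have
\[ F''(t)\gtrsim t^{a-1}J(t),\qquad\text{where}\quad J(t):=\int_R^{t/4}s^{-\frac{(n-1)p}2}F'(s)^p\,ds. \]
\end{lemma}

\begin{proof}
Fix $t$ and let $R\le s\le t/4$. If $n=1$, integrals over hyperplanes and spheres are taken with respect to counting measure.

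\emph{Hyperplanes.} For $\omega\in S^{n-1}$, let $U(\tau,y)$ and $H(\tau,y)$ be the integrals of $u(\tau,\cdot)$ and $h(\tau,\cdot)$ over the hyperplane $x\cdot\omega=y$. Both vanish for $|y|\ge\tau+R$, and $U_{\tau\tau}-U_{yy}=H\ge0$, because the tangential derivatives integrate to zero. Let $t-4s\le y\le t-3s$. Then $U(0,y\pm t)=0$, so d'Alembert's formula reads
\[ 2U(t,y)=\int_{y-t}^{y+t}U_\tau(0,z)\,dz+\int_0^t\int_{y-(t-\tau)}^{y+(t-\tau)}H(\tau,z)\,dz\,d\tau. \]
For $0\le\tau\le s$, the interval $[y-(t-\tau),y+(t-\tau)]$ contains $[-2s,2s]$, and hence $[-\tau-R,\tau+R]$. Dropping the times $\tau>s$, we obtain
\[ 2U(t,y)\ge F'(0)+\int_0^sF''(\tau)\,d\tau=F'(s). \]
Integration over $y\in[t-4s,t-3s]$ gives
\begin{equation}\label{eq:slab}
sF'(s)\le2\int_{x\cdot\omega\ge t-4s}|u(t,x)|\,dx.
\end{equation}

\emph{Shells.} A point $x\ne0$ contributes to \eqref{eq:slab} only if $t-4s\le|x|\le t+R$ and
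\[ \Bigl|\omega-\frac{x}{|x|}\Bigr|^2=2-\frac{2\,x\cdot\omega}{|x|}\le2-2\,\frac{t-4s}{t+s}\le\frac{10s}{t}. \]
For fixed $x$, these directions $\omega$ lie in a cap of area $\lesssim(s/t)^{(n-1)/2}$. Let $m(z)$ be the integral of $|u(t,\cdot)|$ over the sphere $|x|=t+R-z$ if $0<z<t+R$, and let $m(z)=0$ for larger $z$. Integrating \eqref{eq:slab} over $\omega\in S^{n-1}$ and using Fubini's theorem, we find
\begin{equation}\label{eq:shell}
\Bigl(\frac ts\Bigr)^{\frac{n-1}2}F'(s)\lesssim\frac1s\int_{|x|\ge t-4s}|u(t,x)|\,dx\le\frac1s\int_0^{5s}m(z)\,dz.
\end{equation}

\emph{Summation.} Raise \eqref{eq:shell} to the power $p$ and integrate over $s\in[R,t/4]$. By \eqref{eq:hardy}, and then by H\"older's inequality on each sphere,
\begin{equation}\label{eq:sum}
t^{\frac{(n-1)p}2}J(t)\lesssim\int_0^\infty m(z)^p\,dz\lesssim t^{(n-1)(p-1)}\int_{\R^n}|u(t,x)|^p\,dx\lesssim t^{n(p-1)}F''(t).
\end{equation}
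This is the claim, since $(n-1)p/2-n(p-1)=a-1$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:blow}}
Suppose that $p\le p_\infty(n)$. Then $b\le0$, so $F'$ is bounded by Lemma~\ref{lem:upper}. But \eqref{eq:holder} gives $F''(t)\gtrsim t^{1-n(p-1)}\ge t^{-1}$ for large $t$, a contradiction.

Suppose that $p\le p_0(n+2)$, that is,
\[ \gamma:=1+\frac{n+3}2\,p-\frac{n+1}2\,p^2\ge0. \]
Expanding, we see that
\begin{equation}\label{eq:gamma}
(p-1)(a-b)=\gamma,\qquad ap-\frac{(n-1)p}2=\gamma-1.
\end{equation}
Since $J$ is increasing, the two lemmas give, for large $t$,
\begin{equation}\label{eq:final}
t^aJ(t/2)\lesssim\int_{t/2}^tF''(\tau)\,d\tau\le F'(t)\lesssim t^b.
\end{equation}
As $b\le a$, the function $J$ is bounded. On the other hand, $J(t/2)\ge J(8R)>0$ for large $t$, so \eqref{eq:final} also shows that $F'(t)\gtrsim t^a$. By \eqref{eq:gamma}, the integrand of $J$ is then $\gtrsim s^{\gamma-1}\ge s^{-1}$ for large $s$, and $J$ is unbounded. This contradiction proves Proposition~\ref{prop:blow}, and with it Theorem~\ref{thm:blow}. \qed

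\section{Proof of Theorem~\ref{thm:two}}\label{sec:two}

In this section and the next we write \eqref{eq:u} as $u=u^\lin+Nu$, where $u^\lin$ is the free wave with data $(u_0,u_1)$ and $Nu$ is the Duhamel term. It is enough to find a Banach space $X$, containing $u^\lin$ and mapped into itself by $N$, in which
\begin{equation}\label{eq:contr}
\|u^\lin\|_X\le C\varepsilon,\qquad\|Nu-Nw\|_X\le C\,(\|u\|_X+\|w\|_X)^{p-1}\|u-w\|_X.
\end{equation}
Indeed, $N0=0$, so for small $\varepsilon$ the map $u\mapsto u^\lin+Nu$ is a contraction of the closed ball of radius $2C\varepsilon$.

Let $n=2$ and $S(t)=\sin(t|D|)/|D|$, so that
\[ u^\lin(t)=\cos(t|D|)u_0+S(t)u_1,\qquad Nu(t)=\int_0^tS(t-s)\,\jb s^{1-p}|u(s)|^p\,ds. \]

\begin{lemma}\label{lem:two}
Let $0<\delta<1$ and $p>2$. Then
\begin{align*}
\|S(t)g\|_{H^2}&\lesssim\jb t^\delta\|g\|_{L^1\cap H^1},\\
\bigl\||u|^p-|w|^p\bigr\|_{L^1\cap H^1}&\lesssim(\|u\|_{H^2}+\|w\|_{H^2})^{p-1}\|u-w\|_{H^2}.
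\end{align*}
\end{lemma}

\begin{proof}
For $|\xi|\ge1$, bound the multiplier by $|\xi|^{-1}$. For $|\xi|\le1$, bound it by $t^\delta|\xi|^{\delta-1}$, which is square integrable on the unit disc, and use $|\hat g|\lesssim\|g\|_{L^1}$. Plancherel's theorem gives the first estimate. Next, with $M=|u|+|w|$,
\begin{align*}
\bigl||u|^p-|w|^p\bigr|&\lesssim M^{p-2}\,M\,|u-w|,\\
\bigl|\nabla(|u|^p-|w|^p)\bigr|&\lesssim M^{p-1}|\nabla(u-w)|+M^{p-2}|u-w|\,|\nabla w|.
\end{align*}
The second estimate follows from $H^2(\R^2)\subset L^\infty$ and the Cauchy--Schwarz inequality.
\end{proof}

Fix $0<\delta<1-2/p$, and let $X$ be the space of $u\in\mathcal C([0,\infty),H^2)$ with
\[ \|u\|_X:=\sup_{t\ge0}\,\jb t^{-\delta}\|u(t)\|_{H^2}<\infty. \]
Since $\int_0^\infty\jb s^{1-p+p\delta}\,ds<\infty$, Lemma~\ref{lem:two} gives \eqref{eq:contr}, and we obtain a fixed point $u$. By the same lemma, $h\in\mathcal C([0,\infty),H^1)$. Differentiating Duhamel's formula, we get $u_t\in\mathcal C([0,\infty),H^1)$ and $u_{tt}=\triangle u+h\in\mathcal C([0,\infty),L^2)$.

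Any other solution $w$ in this class also satisfies $w=u^\lin+Nw$. By Lemma~\ref{lem:two}, $\|(u-w)(t)\|_{H^2}\le C_T\int_0^t\|(u-w)(s)\|_{H^2}\,ds$ on each interval $[0,T]$, so $w=u$ by Gronwall's lemma. \qed

\section{Proof of Theorem~\ref{thm:three}}\label{sec:three}

We regard radial functions as even functions of $r\in\R$. For $r\ne0$, equation \eqref{eq:u} becomes
\begin{equation}\label{eq:W}
W_{tt}-W_{rr}=K_u,\qquad\text{where}\quad W=ru,\quad K_u=\jb t^{1-p}\,r\,|u|^p.
\end{equation}
The functions $W$ and $K_u$ are odd in $r$. With $G(\rho)=(\rho u_0)'+\rho u_1\in\mathcal C^1_c(\R)$, d'Alembert's formula gives
\begin{align}
u^\lin(t,r)&=\frac1{2r}\int_{t-r}^{t+r}G(\rho)\,d\rho=\frac12\int_{-1}^1G(t+r\sigma)\,d\sigma,\label{eq:lin}\\
Nu(t,r)&=\frac1{2r}\int_0^t\int_{|t-s-r|}^{t-s+r}K_u(s,\rho)\,d\rho\,ds=\frac12\int_0^t\int_{-1}^1K_u(s,t-s+r\sigma)\,d\sigma\,ds.\label{eq:N}
\end{align}
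The middle expressions are for $r>0$. The right-hand ones show that $u^\lin$, and $Nu$ for continuous $u$, are even and continuous across $r=0$.

The condition $p>p_0(5)$ means that $p(2p-3)>1$. Hence $q:=\min\{1,2p-3\}$ satisfies
\begin{equation}\label{eq:q}
0<q\le1,\qquad pq>1,\qquad 2-2p\le-1-q.
\end{equation}
Put $\alpha=t+r+2R$ and $\beta=t-r+2R$. Let $X$ be the space of continuous functions $u(t,r)$, even in $r$ and vanishing for $r\ge t+R$, with
\[ \|u\|_X:=\sup_{t\ge0,\ 0\le r\le t+R}\alpha\,\beta^q\,|u(t,r)|<\infty. \]

\subsection{The linear term}
The function $G$ is supported in $[-R,R]$ and has integral zero. So, for $r\ge0$, \eqref{eq:lin} shows that $u^\lin=0$ when $|t-r|\ge R$, and that $|u^\lin|\lesssim\varepsilon/(1+r)$. When $|t-r|\le R$ we have $\alpha\beta^q\lesssim1+r$. Thus $\|u^\lin\|_X\lesssim\varepsilon$.

\subsection{The nonlinear term}
Let $u,w\in X$ and $\Lambda=(\|u\|_X+\|w\|_X)^{p-1}\|u-w\|_X$. If $r\ge t+R$, then $\rho\ge s+R$ in \eqref{eq:N}, so $Nu(t,r)=0$. For $0<r\le t+R$, use the variables $\xi=s+\rho+2R$ and $\eta=s-\rho+2R$. On the part of the domain of integration where $\rho\le s+R$, we have $\beta\le\xi\le\alpha$, $\eta\ge1$ and $\rho\le\xi\lesssim\jb s$. Therefore, by \eqref{eq:q},
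\[ |K_u-K_w|\lesssim\Lambda\,\xi^{2-2p}\eta^{-pq}\le\Lambda\,\xi^{-1-q}\eta^{-pq}, \]
and
\[
|Nu-Nw|\lesssim\frac\Lambda r\int_\beta^\alpha\frac{d\xi}{\xi^{1+q}}\int_1^\infty\frac{d\eta}{\eta^{pq}}
\lesssim\frac{\Lambda}{r\beta^q}\Bigl(1-\Bigl(\frac\beta\alpha\Bigr)^q\Bigr)
\le\frac{\Lambda}{r\beta^q}\Bigl(1-\frac\beta\alpha\Bigr)=\frac{2\Lambda}{\alpha\beta^q}.
\]
This proves \eqref{eq:contr}, and we obtain a fixed point $u\in X$.

\subsection{Regularity and uniqueness}
The function $W=ru$ is the sum of $ru^\lin\in\mathcal C^2$ and of $D=rNu$, whose derivatives are
\begin{equation}\label{eq:D}
(\partial_t\pm\partial_r)D(t,r)=\int_0^tK_u\bigl(s,r\pm(t-s)\bigr)\,ds.
\end{equation}
Hence $W\in\mathcal C^1$. For $r\ne0$ we have $ru_r=W_r-u$, so
\[ \partial_rK_u=\jb t^{1-p}\bigl(|u|^p+p\,|u|^{p-1}\operatorname{sgn}(u)\,(W_r-u)\bigr). \]
The right-hand side is continuous across $r=0$, so $\partial_rK_u$ exists and is continuous everywhere. By \eqref{eq:D}, $W\in\mathcal C^2$ and $W$ solves \eqref{eq:W}. Thus $u=W/r=\int_0^1W_r(t,\theta r)\,d\theta$ is $\mathcal C^1$ in $(t,r)$, is $\mathcal C^2$ for $r\ne0$, and solves \eqref{eq:u}.

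Let $w$ be another radial solution in the class of the theorem. On the half-line $r\ge\kappa>0$, d'Alembert's formula with reflection expresses $rw$ through its data, its source and its boundary values $\kappa w(\cdot,\kappa)$. The latter tend to zero locally uniformly as $\kappa\to0$, and in the limit we get $w=u^\lin+Nw$. For fixed $T$, put $d(t)=\max_{|r|\le T-t}|u-w|(t,r)$. The last expression in \eqref{eq:N} gives $d(t)\le C_T\int_0^td(s)\,ds$ on $[0,T]$, so $w=u$. \qed

\section{Other values of the damping coefficient}

For $\mu\ge0$, consider the equation
\begin{equation}\label{eq:mu}
v_{tt}-\triangle v+\frac\mu{1+t}\,v_t+\frac{\mu(\mu-2)}{4(1+t)^2}\,v=|v|^p.
\end{equation}
For $\mu>0$ and nonnegative data, the next result is stated in \cite{DLR}, with a proof sketched for subcritical powers. We set $p_0(1)=p_\infty(0)=\infty$.

\begin{theorem}\label{thm:mu}
Let $1<p\le\max\{p_\infty(n-1+\mu/2),p_0(n+\mu)\}$, $p<\infty$. Then \eqref{eq:mu} has no solution in $\mathcal C^2([0,\infty)\times\R^n)$ with compactly supported data $(v_0,v_1)\not\equiv(0,0)$ such that $\int(v_1+\mu v_0/2)\,dx\ge0$.
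\end{theorem}

\begin{proof}
Let $\nu=\mu/2$. The function $u=\jb t^\nu v$ solves \eqref{eq:u} with $h=\jb t^{-\nu(p-1)}|u|^p$ and $u_1=v_1+\nu v_0$. In Section~\ref{sec:blow} the power of $\jb t$ enters only through \eqref{eq:holder} and the last step of \eqref{eq:sum}. There $n+1$ becomes $n+\nu$ and $t^{n(p-1)}$ becomes $t^{(n-1+\nu)(p-1)}$, respectively. So Lemmas~\ref{lem:upper} and~\ref{lem:lower} hold with
\[ a=n+\nu-\frac{n-1+\mu}2\,p,\qquad b=n-1+\nu-\frac2{p-1}. \]
If $p\le p_\infty(n-1+\nu)$, then $b\le0$ and $F''\gtrsim t^{1-(n-1+\nu)(p-1)}\ge t^{-1}$, a contradiction as before. If $p\le p_0(n+\mu)$, then \eqref{eq:gamma} holds with
\[ \gamma=1+\frac{n+1+\mu}2\,p-\frac{n-1+\mu}2\,p^2\ge0, \]
and \eqref{eq:final} leads to the same contradiction.
\end{proof}

\section{Concluding remarks and open problems}

\begin{remark}
With $\mu=0$, Section~\ref{sec:blow} is a proof of the blow-up half of the Strauss conjecture for classical solutions, in every dimension and including the critical power.
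\end{remark}

\begin{remark}
In Section~\ref{sec:two} compact support plays no role. It is enough that $v_0$ be small in $L^1\cap H^2$ and $v_1$ in $L^1\cap H^1$. In Section~\ref{sec:three} compact support is used, and we have not treated the slowly decaying data discussed in a remark of \cite{DLR}.
\end{remark}

\begin{remark}
For damping $\mu v_t/(1+t)$ without a mass term and $\mu\ne0,2$, the hyperplane integrals solve a one-dimensional Euler--Poisson--Darboux equation. We do not know whether its fundamental solution leads to an equally short proof of the results in \cite{IS,TL}.
\end{remark}

\end{document}
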